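\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Ex}[The]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\db}{\bar\partial}
\newcommand{\ov}{\overline}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

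\begin{center}
{\Large\bf Flat Mirror Symmetry beyond the Iwasawa Manifold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.} Popovici showed that the Iwasawa manifold is self-mirror: its essential deformations are locally biholomorphic to its complexified Gauduchon cone, and two filtered bundles over these spaces are $C^\infty$ isomorphic. We obtain a flat isomorphism, and we obtain it for every compact complex parallelisable sGG manifold with unobstructed essential deformations, in every dimension. On nilmanifolds, the metric side is the harmonic part of $e^\omega$ for a canonical metric $\omega$ in each Gauduchon class, and one constant linear map identifies the periods, the intersection forms and the entire Hodge filtrations. We then determine which three-dimensional sGG nilmanifolds have a flat dual of the same kind. Finally, we prove the assertion about moduli spaces in Popovici's general mirror conjecture in dimensions $3$, $6$, $9$ and $n\geq 11$.}

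\section{Introduction}

Mirror symmetry should exchange the complex structures of one manifold with the complexified metric classes of another. Throughout, a {\bf Calabi-Yau (C-Y) manifold} is a compact connected complex manifold $X$ of dimension $n\geq2$ with trivial canonical bundle, K\"ahler or not. In [Pop20], Popovici proposed which spaces should be exchanged in this generality.

\subsection{The two moduli spaces}

The {\bf Gauduchon cone} $\Gc_X\subset H^{n-1,n-1}_A(X,\R)$ consists of the Aeppli classes $[\omega^{n-1}]_A$ of the Hermitian metrics with $\partial\db\omega^{n-1}=0$. It is open and non-empty. Its complexification is the tube
$$\widetilde\Gc_X=\Gc_X+iH^{n-1,n-1}_A(X,\R),$$
of dimension $h(X):=\dim H^{1,1}_{BC}(X,\C)$. (In [Pop20] the tube is divided by a lattice, which changes nothing locally.) The manifold is {\bf sGG} if all its Gauduchon metrics are strongly Gauduchon. By [PU18], this is equivalent to $b_1=2h^{0,1}$.

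On the other side, $H^1(X,T_X)\simeq H^{n-1,1}_{\db}(X)$. Put $e(X):=\dim E_2^{n-1,1}(X)$, where $E_2$ is the second page of the Fr\"olicher spectral sequence. A {\bf family of essential deformations} is a deformation of $X$ over a smooth germ whose Kodaira-Spencer map induces an isomorphism onto $E_2^{n-1,1}(X)$. If there is one, the essential deformations are {\bf unobstructed} (cf. [Pop20], [PSU22]). This holds whenever the Kuranishi space is smooth.

We call two C-Y $n$-folds $X,\widetilde X$ with unobstructed essential deformations {\bf locally dual} if the base of the essential deformations of each is locally biholomorphic to the complexified Gauduchon cone of the other. This amounts to
\begin{equation}\label{eqn:local}e(X)=h(\widetilde X)\quad\mbox{and}\quad e(\widetilde X)=h(X).\end{equation}
The main theorem of [Pop20] states that the Iwasawa manifold is locally self-dual, and that the mirror map lifts to a $C^\infty$ isomorphism between two-step Hodge filtrations, holomorphic on a part of rank $1$ and anti-holomorphic on a part of rank $4$. It is conjectured in [Pop20, \S1.4] that every sGG C-Y manifold with good properties, such as unobstructedness, has a local dual, and that the mirror map should identify suitable variations of Hodge structures (VHS).

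\subsection{Flat duality}

Filtered bundles of the same ranks over a ball are always isomorphic. To transport periods or Yukawa couplings, an isomorphism must respect the Gauss-Manin connections. This requires a new metric side: the filtration $H^{3,0}(X_t)\subset H^{3,0}(X_t)\oplus H^{2,2}_A(X_t)\subset H^3\oplus H^4$ of [Pop20] does not contain the derivatives of its first step.

We attach to a Gauduchon metric its normalised class
$$c(\omega):=\frac{[\omega^{n-1}]_A}{(n-1)!\,\Vol(\omega)}\in\Gc_X,\qquad \Vol(\omega):=\int_X\frac{\omega^n}{n!}.$$
For an invariant metric on a complex parallelisable manifold, the {\bf metric period} is
\begin{equation}\label{eqn:P}P(\omega):=\frac{1}{\Vol(\omega)}\,\{\mbox{$\omega$-harmonic part of }e^\omega\}\in H^{even}_{DR}(X,\C).\end{equation}
Its target carries the Mukai form $Q(x,y)=\sum_q(-1)^q\int_Xx_{2q}\wedge y_{2n-2q}$. In section \ref{section:metric} we single out a canonical metric $\omega_c$ in each class $c$ on a nilmanifold, and a canonical limit of metrics on the other parallelisable manifolds. Section \ref{section:three} does the same for nilmanifolds of dimension three that need not be parallelisable. In all the cases considered, $P(c):=P(\omega_c)$ turns out to be a polynomial, so it extends to $H_A^{n-1,n-1}(X,\C)$.

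\begin{Def}\label{Def:flat} Let $\Pi(t)=\{\Omega_t\}\in H^n_{DR}(X,\C)$ be the class of the holomorphic volume form in a family of essential deformations of $X$. Let $P$ be the metric period of $\widetilde X$. A {\bf flat mirror map} is a local biholomorphism $\Mc$ from the base to $H_A^{n-1,n-1}(\widetilde X,\C)$, with $\Mc(0)$ in the closure of $\Gc_{\widetilde X}$, such that
$$\Phi(\C\,\Pi(t))=\C\,P(\Mc(t))\quad\mbox{for all }t.$$
Here $\Phi$ is a {\it constant} linear isomorphism between the spans of the values of $\Pi$ and of $P$ that takes the intersection form to a non-zero multiple of $Q$. We call $X$ and $\widetilde X$ {\bf flat duals} if there are flat mirror maps in both directions.
\end{Def}

Such a $\Phi$ identifies the derivatives of the periods, hence the Picard-Fuchs equations and the Yukawa couplings. Our main result proves the conjecture in this strong form for complex parallelisable manifolds.

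\begin{The}\label{The:main} Every compact complex parallelisable sGG manifold $X$ with unobstructed essential deformations is its own flat dual. More precisely:

$(i)$ The essential deformations extend to a family $(X_t)$ over a dense open subset $\Delta$ of $E_2^{n-1,1}(X)$. The periods $\Pi$ and $P$ are polynomial maps.

$(ii)$ There are linear isomorphisms $\Mc:E_2^{n-1,1}(X)\to H_A^{n-1,n-1}(X,\C)$ and $\Phi$ as above such that $\Phi\circ\Pi=P\circ\Mc$ everywhere.

$(iii)$ If $X$ is a nilmanifold, $\Phi$ extends to an isomorphism $H^n_{DR}(X,\C)\to\bigoplus_pE_2^{p,p}(X)$ preserving the bilinear forms up to a constant. The canonical metrics define a holomorphic filtration $F^\bullet(c)$ of the target over the whole of $\widetilde\Gc_X$, satisfying Griffiths transversality. For every $p$ and every $t\in\Delta\cap\Mc^{-1}(\widetilde\Gc_X)$,
$$\Phi\big(F^pH^n(X_t,\C)\big)=F^p(\Mc(t)).$$
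\end{The}

Parallelisable nilmanifolds are always sGG. The theorem applies, for example, to the compact quotients of all free nilpotent complex Lie groups, and to infinitely many complex homotopy types in dimension $20$ (see [PRW24]). It is new already for the Iwasawa manifold. The mirror map sends $X$ to the vertex of the cone, which is the large volume limit; for the Iwasawa manifold flatness forces this. With the normalisation of [Pop20] we get instead a global biholomorphism onto $\widetilde\Gc_X$ (Corollary \ref{Cor:cayley}).

In dimension three we can decide what happens on the other nilmanifolds. Their complex structures are always assumed invariant. We write $\h_5$ for the real Lie algebra of the Iwasawa manifold and $\h_2$ for the product of two real Heisenberg algebras.

\begin{The}\label{The:three} A three-dimensional sGG nilmanifold $X$ has a flat dual among the sGG nilmanifolds if and only if either $X$ is a torus, or its Lie algebra is $\h_2$ or $\h_5$ and $h(X)=4$. It is then its own flat dual. This includes all the small deformations of the Iwasawa manifold.

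Moreover, some three-dimensional sGG nilmanifold with smooth Kuranishi space and $E_2=E_\infty$ does not even have a local dual among the sGG nilmanifolds.
\end{The}

Duals must therefore be sought in a larger class. Hyperbolic geometry provides one.

\begin{The}\label{The:local} Let $n\in\{3,6,9\}$ or $n\geq11$. For all integers $a,b\geq0$ there is a C-Y $n$-fold $Y$ with smooth Kuranishi space, $E_2=E_\infty$, $h(Y)=a$ and $e(Y)=b$. Hence every C-Y $n$-fold with unobstructed essential deformations has a local dual.
\end{The}

This falls short of the full conjecture. The dimensions $4,5,7,8,10$ are not covered. The duals in Theorem \ref{The:local} are usually not sGG, and we claim nothing about them beyond (\ref{eqn:local}). Also, all our VHS are complex ones: $\Phi$ is not asserted to preserve real structures.

\subsection{Earlier work and outline of our approach}

After [Pop20], Popovici gave a second self-duality of the Iwasawa manifold through its Albanese map [Pop18], and Popovici, Stelzig and Ugarte extended the notion of essential deformation [PSU22]. We know of no earlier extension of the mirror theorem itself.

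$(I)$ On the {\bf complex-structure side} we use the description of deformations by Lie algebra morphisms, due to Rollenske [Rol11] and to Paulsen, Rollenske and Wehler [PRW24]. Proposition \ref{Prop:structure} adapts their unobstructedness criterion to essential deformations. The period $\Pi(t)$ is then the action of a morphism on Lie algebra cohomology.

$(II)$ On the {\bf metric side}, $P(c)$ is the collection of harmonic norms on the same cohomology. Both periods are thus computed by one representation of a general linear group. The principle that $\Omega$ should correspond to $e^\omega$ comes from mirror symmetry for tori and torus fibrations ([GLO01], [LTY15]). Our canonical metrics are close in spirit to Popp's construction in sub-Riemannian geometry.

$(III)$ For Theorem \ref{The:local} we start from the idea of Fine and Panov [FP10] of building C-Y threefolds from hyperbolic orbifolds. We deform the resulting singularities to nodes, as Vafa and Witten [VW95] did for a torus quotient. Unbounded series of non-K\"ahler C-Y threefolds also appear in [LT96] and [HS23].

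\section{Preliminaries}\label{section:prelim}

In sections \ref{section:prelim}--\ref{section:map}, $X=\Gamma\backslash G$ is a compact complex parallelisable sGG manifold. Let $\g$ be its Lie algebra of holomorphic vector fields, which is unimodular. Let $\Lambda=\Lambda^\bullet\g^*$ be the algebra of holomorphic forms and $H^p$ the cohomology of $(\Lambda,d)$. Thus $H^1=(\g/[\g,\g])^*$, and $H^p$ is dual to $H^{n-p}$.

The {\it invariant} forms make up $\Lambda\otimes\ov\Lambda$, where $\partial$ and $\db$ act on separate factors. Averaging the coefficients in an invariant coframe is a projection onto this space. It commutes with $d$, preserves the bidegrees of any invariant complex structure, and is orthogonal for any invariant metric. So adjoints, Laplacians and Green operators preserve invariant forms, and $\bigoplus H^p\otimes\ov{H^q}$ injects into $H_{DR}(X,\C)$. Its harmonic representatives are spanned by the $u\wedge\bar v$ with $u,v\in\Lambda$ harmonic. For a nilmanifold this injection is onto [Nom54], and $H^p\otimes\ov{H^q}=E_2^{p,q}(X)$ by [Sak76].

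Invariant metrics are Gauduchon, since an exact invariant top form vanishes. If $\omega=i\sum\theta_j\wedge\bar\theta_j$, we declare the monomials in the $\theta_j$ orthonormal. Then
\begin{equation}\label{eqn:inner}\frac1{\Vol(\omega)}\int_Xi^{p^2}u\wedge\bar v\wedge e^\omega=\langle u,v\rangle_\omega,\qquad u,v\in\Lambda^p.\end{equation}

\begin{Lem}\label{Lem:cohomology} We have $H^1(X,T_X)=\g\otimes\ov{H^1}$, $E_2^{n-1,1}(X)=\Hom(H^1,\ov{H^1})$ and $H^{1,1}_{BC}(X,\C)=H^1\otimes\ov{H^1}$. The formula $c(\theta,\eta)=\int_Xi\theta\wedge\bar\eta\wedge c$ identifies $H^{n-1,n-1}_A(X,\C)$ with the sesquilinear forms on $H^1$, and $\Gc_X$ with the positive definite Hermitian ones.
\end{Lem}

\begin{proof} The injection $H^1(X,\R)\to H^1(X,\Oc)$ is onto because $b_1=2h^{0,1}$. The kernel of $H^1(X,\C)\to H^1(X,\Oc)$ is $H^1$, so $\dim H^1=h^{0,1}$ and $H^{0,1}_{\db}=\ov{H^1}$. Hence $H^{p,1}_{\db}=\Lambda^p\otimes\ov{H^1}$, which gives the first two identities.

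The closed invariant $(1,1)$-forms are the elements of $H^1\otimes\ov{H^1}$, and they inject into $H^{1,1}_{BC}$ by averaging. Let $\psi$ be a closed $(1,1)$-form of average zero. By the above, $\psi=\db\eta$, and we may take $\eta$ of average zero. The form $\partial\eta$ is holomorphic of average zero, so it vanishes. Then $\bar\eta$ is $\db$-closed of average zero, hence $\db$-exact. Thus $\psi$ is $\partial\db$-exact.

The description of the Aeppli group follows by duality. Gauduchon classes are positive definite, and by (\ref{eqn:inner}) every positive definite form is $c(\omega)$ for an invariant $\omega$.
\end{proof}

\section{Deformations}

We now assume that the essential deformations of $X$ are unobstructed.

\subsection{The essential family}

Let $\g^\infty$ be the intersection of the terms of the lower central series of $\g$.

\begin{Prop}\label{Prop:structure} There is a complement $V$ of $[\g,\g]$ in $\g$ which generates a nilpotent subalgebra $\m$ with $\g=\m\oplus\g^\infty$, and such that all linear maps $\ov V\to V$ and $V\to V$ extend to Lie algebra morphisms $\ov\m\to\m$ and $\m\to\m$.
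\end{Prop}

\begin{proof} By Lemma \ref{Lem:cohomology}, Kuranishi's construction with an invariant metric takes place in invariant forms. So the $(0,1)$-tangent space of a small deformation is the graph of a small linear map $\varphi:\ov\g\to\g$. As $[\g,\ov\g]=0$, integrability means that $\varphi$ is a Lie algebra morphism. On a family of essential deformations, the map sending $\varphi$ to its abelianisation $\varphi^{ab}$ is a local biholomorphism. Hence every small linear map occurs as some $\varphi^{ab}$.

From $\g^\infty=[\g,\g^\infty]$ we get $\|\varphi_{|\ov\g^\infty}\|\leq C\|\varphi\|\,\|\varphi_{|\ov\g^\infty}\|$, so small morphisms kill $\ov\g^\infty$. Fix a small $\varphi_1$ with $\varphi_1^{ab}$ invertible. It induces a surjection, hence an isomorphism, between the nilpotent algebras $\ov\g/\ov\g^\infty$ and $\g/\g^\infty$. Its image $\m$ is therefore complementary to $\g^\infty$, and $\ov\m\simeq\m$.

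The compositions $\varphi\circ\varphi_1^{-1}$ on $\g/\g^\infty\simeq\m$ show that $\operatorname{Aut}(\m)\to GL(\m/[\m,\m])$ has open image, so it is onto. Its kernel is unipotent, so it has a section by the Levi decomposition. Let $V$ be a complement of $[\m,\m]$ stable under this section. Then all invertible maps $V\to V$ extend. Transporting $\ov V$ by $\varphi_1$ gives a second complement, stable under a second section. Levi subgroups are conjugate, and the stable complement is unique, being the weight-one space of the scalars. So some isomorphism $\ov\m\to\m$ takes $\ov V$ to $V$, and all invertible maps $\ov V\to V$ extend too. Extendability is a closed condition, which gives the rest.
\end{proof}

Fix such a $V$, and identify it with $(H^1)^*$. On the Iwasawa manifold one takes $V=\ker\gamma$, which is the choice made in [Pop20].

The transpose of $t\in\Hom(H^1,\ov{H^1})$ extends to a morphism $\ov\g\to\ov\m\to\m\subset\g$. Let $f_t:\Lambda\to\ov\Lambda$ be the dual morphism of differential algebras. It is polynomial in $t$ because $V$ generates $\m$. For a basis $\theta_1,\dots,\theta_n$ of $\g^*$, put
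$$\Omega_t:=(\theta_1-f_t\theta_1)\wedge\dots\wedge(\theta_n-f_t\theta_n),\qquad\Delta:=\{t\mid\Omega_t\wedge\ov\Omega_t\neq0\}.$$
The set $\Delta$ is open and dense. For $t\in\Delta$, the $\theta-f_t\theta$ are the invariant $(1,0)$-forms of a complex manifold $X_t$. The Kodaira-Spencer map at $0$ induces the identity of $\Hom(H^1,\ov{H^1})$, so this is a family of essential deformations.

Likewise, $s\in\End(H^1)$ extends to an endomorphism $\hat s$ of $(\Lambda^\bullet\m^*,d)$. Let
$$\rho(s)\in{\cal E}:=\bigoplus_p\End H^p(\m)$$
be the induced map. It is polynomial and multiplicative in $s$. Since $\m$ is both a subalgebra and a quotient of $\g$, $H^p(\m)$ is a direct summand of $H^p$. We extend elements of ${\cal E}$ by zero on the other summand. Writing $H(\cdot)$ for induced maps in cohomology, we have
\begin{equation}\label{eqn:B}H(f_{ts})=H(f_t)\,\rho(s).\end{equation}

\subsection{Periods and Hodge filtration}

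Invariant $n$-forms $\Psi$ correspond bijectively to degree-preserving linear maps $T_\Psi:\Lambda\to\ov\Lambda$ through
\begin{equation}\label{eqn:T}\int_Xu\wedge\bar v\wedge\Psi=\int_XT_\Psi(u)\wedge\bar v\wedge\Omega_0,\qquad u\in\Lambda^p,\ v\in\Lambda^{n-p}.\end{equation}
Let $\Dc_j\subset\End\Lambda$ be spanned by the operators $u\mapsto\xi\lrcorner(x\wedge u)$ with $\xi\in\Lambda^k\g$, $x\in\Lambda^k$ and $k\leq j$. The anticommutation relations give $\dim\Dc_j=\sum_{k\leq j}\binom nk^2$ and $\Dc_1\Dc_j\subset\Dc_{j+1}$, and show that $\Dc_1$ contains the derivations of degree zero. Put
$$\Fc_j:=\{H(L)\mid L\in\Dc_j,\ Ld=dL\}.$$

\begin{Lem}\label{Lem:periods} $(a)$ $\Psi$ is closed if and only if $T_\Psi$ commutes with $d$. Its class in $\bigoplus H^{n-p}\otimes\ov{H^p}\simeq\bigoplus\Hom(H^p,\ov{H^p})$ is then $H(T_\Psi)$.

$(b)$ $\Omega_t$ is closed and $\Pi(t)=H(f_t)$.

$(c)$ If $X$ is a nilmanifold and $t\in\Delta$ is invertible, then $F^{n-j}H^n(X_t,\C)=H(f_t)\,\Fc_j$.
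\end{Lem}

\begin{proof} $(a)$ By Stokes's theorem, $\int d(u\wedge\bar v)\wedge\Psi=\int(T_\Psi du-dT_\Psi u)\wedge\bar v\wedge\Omega_0$. This proves the first assertion. The second is (\ref{eqn:T}) for closed $u,v$.

$(b)$ The algebra morphism $R(u\wedge\bar v):=f_tu\wedge\bar v$ is a projection onto $\ov\Lambda$. Its kernel is the ideal $I$ generated by the $\theta-f_t\theta$, and $I\wedge\Omega_t=0$. For $\chi$ of degree $n$ we get $\chi\wedge\Omega_t=R\chi\wedge\Omega_t=R\chi\wedge\Omega_0$, since $R\chi$ has type $(0,n)$. So $T_{\Omega_t}=f_t$.

$(c)$ By averaging, the Hodge filtration is computed by invariant forms. Such a form lies in $F^{n-j}$ exactly when it pairs to zero with $I^{j+1}$. If $L\in\Dc_j$, then $L\otimes1$ involves at most $j$ contractions, so it maps $I^{j+1}$ into $I=\ker R$. Hence the form with $T_\Psi=f_tL$ lies in $F^{n-j}$. Here $\g=\m$ and $f_t$ is invertible, so a dimension count shows that these are all the invariant forms in $F^{n-j}$. Now apply $(a)$.
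\end{proof}

\section{The metric side of the mirror}\label{section:metric}

\subsection{Canonical metrics}

Let $\pi:\m^*\to V^*=H^1$ be the restriction map.

\begin{Lem}\label{Lem:canonical} For every $c\in\Gc_X$ there is a unique Hermitian norm $|\cdot|_c$ on $\m^*$ such that
\begin{equation}\label{eqn:canonical}|\theta|_c^2=c(\pi\theta,\pi\theta)+|d\theta|_c^2\quad\mbox{for all }\theta\in\m^*.\end{equation}
\end{Lem}

\begin{proof} Put $W_0=0$ and $W_{k+1}=d^{-1}(\Lambda^2W_k)$. These spaces increase to $\m^*$ by nilpotency. Given the norm on $W_k$, (\ref{eqn:canonical}) defines it on $W_{k+1}$, and by induction this extends the norm on $W_k$. It is definite because $\pi$ is injective on closed forms.
\end{proof}

On a nilmanifold, $\g=\m$ and $|\cdot|_c$ comes from an invariant metric $\omega_c$, the {\bf canonical metric}. It satisfies $c(\omega_c)=c$, and we put $P(c):=P(\omega_c)$.

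In general, restriction to $\m$ makes $|\cdot|_c$ a seminorm on $\g^*$. Fix a Hermitian norm $|\cdot|$ on $\g^*$ and let $\omega_{c,\varepsilon}$ be the metric with squared norm $|\cdot|_c^2+\varepsilon|\cdot|^2$. We put $P(c):=\lim_{\varepsilon\to0}P(\omega_{c,\varepsilon})$. The next proof shows that the limit exists and does not depend on $|\cdot|$.

\subsection{The metric period}

We identify a class $\Psi\in\bigoplus H^{n-p}\otimes\ov{H^{n-p}}$ with the sesquilinear forms $(u,v)\mapsto\int i^{p^2}u\wedge\bar v\wedge\Psi$ on the spaces $H^p$. Fix $c_0\in\Gc_X$.

\begin{Prop}\label{Prop:A} If $c=c_0(s\,\cdot,\cdot)\in\Gc_X$, then
\begin{equation}\label{eqn:A}P(c)=P(c_0)(\rho(s)\,\cdot,\cdot).\end{equation}
In particular, $P$ is a polynomial.
\end{Prop}

\begin{proof} Let $\omega$ be invariant and $u,v\in\Lambda^p$ harmonic. Then $u\wedge\bar v$ is harmonic, so $e^\omega$ may be replaced by its harmonic part in (\ref{eqn:inner}). Thus $P(\omega)$ assigns to a class in $H^p$ the infimum of the squared norms of its representatives. Infima commute with decreasing limits, and $\Lambda\to\Lambda^\bullet\m^*$ is onto. So $P(c)$ is the quotient norm induced by $|\cdot|_c$ on $H^p(\m)$, extended by zero.

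Let $a\in GL(H^1)$ and $c=c_0(a\,\cdot,a\,\cdot)$. Since $\hat a$ commutes with $d$ and $\pi\hat a=a\pi$, uniqueness in Lemma \ref{Lem:canonical} gives $|\theta|_c=|\hat a\theta|_{c_0}$. Hence
$$P(c)=P(c_0)(\rho(a)\,\cdot,\rho(a)\,\cdot).$$
In particular $\rho(a)$ is unitary on $H^\bullet(\m)$ when $a$ is unitary. The anti-holomorphic maps $a\mapsto\rho(a)^*$ and $a\mapsto\rho(a^*)$ therefore agree on the unitary group, hence everywhere. So $\rho(a)^*\rho(a)=\rho(a^*a)$, and $a^*a=s$.
\end{proof}

Only the equivariance of $c\mapsto|\cdot|_c$ was used. Any other equivariant choice of metrics gives the same period, up to a constant linear isomorphism.

\subsection{The metric Hodge filtration}

Let $X$ be a nilmanifold. An invariant form $\Psi$ with components of types $(p,p)$ defines an operator $L$ on $\Lambda$ by $\int i^{p^2}u\wedge\bar v\wedge\Psi=\langle Lu,v\rangle_{\omega_c}$. Call $\Psi$ {\it admissible} if $L$ commutes with $d$. By (\ref{eqn:inner}), $e^{\omega_c}$ is admissible.

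\begin{Def} For $c\in\Gc_X$, the space $F^{n-j}(c)\subset\bigoplus_pE_2^{p,p}(X)$ consists of the classes of the harmonic parts of the admissible forms $\psi\wedge e^{\omega_c}$, with $\psi\in\bigoplus_{k\leq j}\Lambda^k\otimes\ov{\Lambda^k}$.
\end{Def}

On a torus this is the classical filtration by the spaces $e^\omega\wedge\bigoplus_{k\leq j}H^{k,k}$.

\begin{Prop}\label{Prop:filtration} For $c=c_0(s\,\cdot,\cdot)$ we have $F^{n-j}(c)=P(c_0)(\rho(s)\Fc_j\,\cdot,\cdot)$. This formula defines holomorphic subbundles over $\widetilde\Gc_X$ that satisfy Griffiths transversality.
\end{Prop}

\begin{proof} Let $\psi=i^{k^2}x\wedge\bar y$ with $x,y\in\Lambda^k$. By (\ref{eqn:inner}), the operator of $\psi\wedge e^{\omega_c}/\Vol(\omega_c)$ satisfies $\langle Lu,v\rangle=\langle x\wedge u,y\wedge v\rangle$. The adjoint of $y\wedge\cdot$ is a contraction, so for $k\leq j$ these operators span $\Dc_j$. If $L$ commutes with $d$ and $u,v$ are harmonic, then $\langle Lu,v\rangle=P(c)(H(L)u,v)$. With (\ref{eqn:A}), this proves the formula.

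For $c\in\widetilde\Gc_X$, the Hermitian part of $s$ is positive, so $s$ and $\rho(s)$ are invertible. The ranks are therefore constant. A derivative of $\rho(s)$ has the form $\rho(s)H(\delta)$, where $\delta$ is a derivation commuting with $d$. Finally, $H(\delta)\Fc_j\subset\Fc_{j+1}$.
\end{proof}

\section{The mirror map}\label{section:map}

Fix a linear isometry $\tau:(H^1,c_0)\to(\ov{H^1},\bar c_0)$ and define
$$\Mc(t):=c_0(\tau^{-1}t\,\cdot,\cdot),\qquad\Phi\big(H(f_\tau)E\big):=P(c_0)(E\,\cdot,\cdot)\quad\mbox{for }E\in{\cal E}.$$
Both expressions in the second formula are injective in $E$, so $\Phi$ is well defined and injective.

\begin{proof}[Proof of Theorem \ref{The:main}] Part $(i)$ has been proved. For $t=\tau s$, Lemma \ref{Lem:periods} and formulae (\ref{eqn:B}) and (\ref{eqn:A}) give
$$\Phi(\Pi(t))=\Phi\big(H(f_\tau)\rho(s)\big)=P(c_0)(\rho(s)\,\cdot,\cdot)=P(\Mc(t)).$$
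On a nilmanifold, $\Phi$ is an isomorphism from $H^n_{DR}(X,\C)$ onto $\bigoplus E_2^{p,p}(X)$. It matches the filtrations by Lemma \ref{Lem:periods}$(c)$ and Proposition \ref{Prop:filtration}. It remains to compare the bilinear forms.

If $\g\neq\m$, take $0\neq\theta\in\g^*$ vanishing on $\m$. Every $\Omega_t$ is divisible by $\theta$. So is a representative of every $P(c)$, because $P(c)$ factors through restriction to $\m$. Both bilinear forms then vanish on the spans of the periods.

If $\g=\m$, use the metric $\omega_{c_0}$ and scale $\Omega_0$ to have norm $1$. Put $\kappa=\int\Omega_0\wedge\ov\Omega_0$ and $f_\tau\Omega_0=\mu\ov\Omega_0$. Define an antilinear isometry $\star:\Lambda^p\to\Lambda^{n-p}$ by $v\wedge\star u=\langle v,u\rangle\Omega_0$. It preserves harmonic forms.

Take harmonic forms $x\in\Lambda^{n-p}$ and $u\in\Lambda^p$, and define $\ell$ by $w\wedge x=\ell(w)\Omega_0$. By (\ref{eqn:T}), $\xi=x\wedge f_\tau u$ corresponds to $E(w)=(-1)^{pn}\ell(w)u$. Pairing with $i^{p^2}w\wedge\bar v$ then gives
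$$\Phi(\xi)=\kappa^{-1}i^{p^2}\,x\wedge\ov{\star u}.$$
Let $\xi'=x'\wedge f_\tau u'$ have the complementary bidegree. We have $\ov{\star u\wedge\star u'}=\mu^{-1}f_\tau(u\wedge u')$, so
$$\Phi(\xi)\wedge\Phi(\xi')=\kappa^{-2}i^{n^2}\mu^{-1}\,x\wedge x'\wedge f_\tau(u\wedge u')=(-1)^p\kappa^{-2}i^{n^2}\mu^{-1}\,\xi\wedge\xi'.$$
The Mukai form contributes the sign $(-1)^{n-p}$, so the resulting constant does not depend on $p$.
\end{proof}

We also obtain a global and holomorphic version of the statement in the normalisation of [Pop20].

\begin{Cor}\label{Cor:cayley} The ball $\{\|t\|<1\}$ for the operator norm lies in $\Delta$. The map
$$t=\tau s\longmapsto c_0\big((1+s)(1-s)^{-1}\cdot,\cdot\big)$$
is a biholomorphism of this ball onto the whole of $\widetilde\Gc_X$, and sends $X$ to $c_0$. It lifts to a holomorphic isomorphism between the filtrations of ranks $1$ and $1+e(X)$ spanned by the periods and their first derivatives.
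\end{Cor}

\begin{proof} If $\|t\|<1$, induction on $k$ in (\ref{eqn:canonical}) gives $|f_t\theta|\leq\|t\|\,|\theta|$ on $W_k$. So $1-\bar f_tf_t$ is invertible on $\g^*$, that is, $t\in\Delta$. The map displayed is the Cayley transform. The components $p=0,1$ of the periods are $(1,t)$ and $(1,c)$. Hence the periods and their first derivatives are holomorphic frames, and we send one frame to the other.
\end{proof}

\begin{Ex}\label{Ex:Iwasawa} Let $X$ be the Iwasawa manifold, with $d\alpha=d\beta=0$ and $d\gamma=-\alpha\wedge\beta$. A class $c$ is the Gram matrix of $\alpha,\beta$, and (\ref{eqn:canonical}) says that $\gamma\perp\alpha,\beta$ and $|\gamma|^2=\det c$. For $c_0=\mathrm{Id}$ this is the metric $\omega_0$ of [Pop20]. Since $H^2=H^1\wedge\gamma$,
$$\Pi(t)=\big(1,\ t,\ (\det t)\,t,\ (\det t)^2\big),\qquad P(c)=\big(1,\ c,\ (\det c)\,c,\ (\det c)^2\big).$$
For $\tau\alpha=-\bar\beta$ and $\tau\beta=\bar\alpha$, the map $\Mc$ is a constant multiple of the linear part of the mirror map of [Pop20]. At every $t\in\Delta$, including $0$, the space $F^2H^3(X_t)$ is isotropic in a symplectic space of dimension $10$. It is therefore spanned by $\Pi$ and its first derivatives. So $\Phi$ transports the filtration $F^3\subset F^2$ of [Pop20] flatly over all of $\Delta$.
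\end{Ex}

\section{Nilmanifolds of dimension three}\label{section:three}

Let $X$ be a three-dimensional sGG nilmanifold other than a torus. By [PU18], its complex structure is not abelian and its Lie algebra is one of
$$\h_2=(0^4,12,34),\quad\h_4=(0^4,12,14+23),\quad\h_5=(0^4,13+42,14+23),\quad\h_6=(0^4,12,13).$$
By [COUV16], $E_2=E_\infty$, and there is an invariant $(1,0)$-coframe with
$$d\alpha=d\beta=0,\qquad d\gamma=\alpha\wedge\beta+\sigma,$$
where $\sigma$ is a $(1,1)$-form in $\alpha,\beta,\bar\alpha,\bar\beta$. Invariant forms compute the cohomologies [Ang13], and small deformations are invariant [Rol09], hence again of this shape. Serre duality gives $e(X)=b_3/2-1$. This is $5$ for $\h_6$ and $4$ otherwise.

\subsection{The metric side}

For an invariant metric we put
$$P(\omega):=\frac1{\Vol(\omega)}\Big(1,\ [\omega_{harm}]_{BC},\ \Big[\frac{\omega^2}2\Big]_A,\ \Big\{\frac{\omega^3}6\Big\}\Big)\in H^0\oplus H^{1,1}_{BC}\oplus H^{2,2}_A\oplus H^6,$$
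where $\omega_{harm}$ is the Bott-Chern harmonic part. On the Iwasawa manifold and on tori, this is (\ref{eqn:P}).

Let $c_B$ be the Gram matrix of $\alpha,\beta$. It is the image of $c=c(\omega)$ under a surjective linear map. Put $D=\det c_B$. Let $\gamma'$ be the component of $\gamma$ orthogonal to $\alpha,\beta$, and put $\lambda=|\gamma'|^2$. Griffiths transversality requires $Q(P,dP)=0$, and this leaves no real choice of period.

\begin{Lem}\label{Lem:forced} A smooth family $(\omega_c)_{c\in\Gc_X}$ of invariant metrics with $c(\omega_c)=c$ satisfies $Q(P,dP)=0$ if and only if $\lambda=kD$ for a constant $k>0$. In that case $P$ is a polynomial, independent of $k$ up to a linear isomorphism, and
\begin{equation}\label{eqn:KA}Q(P(c),P(c'))=k\,(D-D')\det(c_B-c'_B).\end{equation}
\end{Lem}

\begin{proof} Write $\omega=\omega_B+\lambda^{-1}i\gamma'\wedge\bar\gamma'$. The Bott-Chern harmonic $(1,1)$-forms are the closed invariant ones. They include $\omega_B$ and have no term in $\gamma\wedge\bar\gamma$. So $\omega_{harm}=\omega_B$. Up to a constant factor, which we absorb in $\lambda$, the volume is $(\lambda D)^{-1}$. Hence
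$$P=(\lambda D,\ \lambda D\,\omega_B,\ c,\ 1),$$
and $D\omega_B$ is linear in $c_B$. Its pairing with $c'$ is $D+D'-\det(c_B-c'_B)$. Therefore
$$Q(P,P')=\lambda D-\lambda'D'+(\lambda'-\lambda)\big(D+D'-\det(c_B-c_B')\big).$$
This gives $Q(P,dP)=D\,d\lambda-\lambda\,dD$, and the lemma follows.
\end{proof}

This polynomial is the metric period meant in Theorem \ref{The:three}. On the Iwasawa manifold, (\ref{eqn:KA}) vanishes at $c'=c$ to order $4$ if $c=0$ and to order $3$ otherwise. A flat mirror map preserves this order, so it must send $t=0$ to the vertex.

\subsection{The complex-structure side}

Let $U=\Lambda^2\langle\alpha,\beta,\bar\alpha,\bar\beta\rangle$, with the symmetric form $(\cdot,\cdot)$ given by the wedge product. Decomposable forms make up a smooth quadric in $\mathbb P(U)$. The plane $\Pc=\langle d\gamma,d\bar\gamma\rangle\subset U$ is non-degenerate exactly for $\h_2$ and $\h_5$.

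The volume form of a small deformation is $x\wedge(\gamma-S\bar\gamma+\eta)$, where $x$ is decomposable and close to $\alpha\wedge\beta$, and $\eta\in\langle\alpha,\beta,\bar\alpha,\bar\beta\rangle$. It is closed exactly when $S=S(x):=(x,d\gamma)/(x,d\bar\gamma)$. Conversely, every such closed form with $\eta$ small defines a complex structure. The intersection number of two of them is a constant multiple of
\begin{equation}\label{eqn:KB}K(x,x')=(S(x)-S(x'))\,(x,x').\end{equation}
The level sets of $S$ are the hyperplane sections of the quadric given by the pencil $\Pc$. Formula (\ref{eqn:KA}) has the same shape, for $x=(1,c_B,D)$ and the non-degenerate plane spanned by $(1,0,0)$ and $(0,0,1)$.

We shall use the following observation, valid for any plane $\Pc$.

\vspace{1ex}
$(\ast)$ {\it If $x\notin\Pc$ and the derivative of $K(x,\cdot)$ along a tangent vector $\xi$ to the quadric at $x$ is a constant multiple of $K(x,\cdot)$, then $\xi=0$.}
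\vspace{1ex}

\noindent Indeed, on the irreducible cone $(x,x')=0$ we get $(\xi,x')(S(x)-S(x'))=0$. The cone spans $x^\perp$, and $S$ is not constant on it because $x\notin\Pc$. So $\xi\in\C x$.

\begin{proof}[Proof of Theorem \ref{The:three}] {\it Step 1: sufficiency.} Tori are covered by Theorem \ref{The:main}. Suppose that $\Pc$ is non-degenerate and $h(X)=4$. An isotropic basis $v_1,v_2$ of $\Pc$ consists of two decomposable forms with $v_1\wedge v_2\neq0$. It identifies the differential algebra of complex invariant forms with that of the Iwasawa manifold.

Since $(\alpha\wedge\beta,d\bar\gamma)\neq0$, we may assume $(\alpha\wedge\beta,v_2)\neq0$. The forms $x\wedge(\gamma-S(x)\bar\gamma)$ then become, up to scalars, the forms $\Omega_t$ of the Iwasawa manifold for $t$ near some matrix $t_1$. Their period map to $\mathbb P(H^3)$ is an immersion and $e(X)=4$, so they form a family of essential deformations.

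By Example \ref{Ex:Iwasawa} and Lemma \ref{Lem:forced}, both periods of $X$ are linearly equivalent to $(1,t,(\det t)t,(\det t)^2)$, with proportional bilinear forms. Substituting $AtB$ for $t$, with $A,B\in GL_2(\C)$, acts linearly on this vector and scales (\ref{eqn:KA}). Choose $A,B$ so that $At_1B$ is positive semi-definite. Then $t\mapsto AtB$ is a flat mirror map. Small deformations of the Iwasawa manifold have $h=4$ by [Ang13].

{\it Step 2: necessity.} Let $X$ and $\widetilde X$ be flat duals, with $X$ not a torus. Since $h(\widetilde X)=e(X)\leq5$, $\widetilde X$ is not a torus either. Suppose that the plane $\Pc$ of $X$ is degenerate. Its isotropic vectors are then orthogonal to it, so none of our points $x$ lies in $\Pc$.

The base of the essential deformations of $X$ carries a map $x$ and, through $\Mc$, a submersion $c_B$. The functions (\ref{eqn:KA}) and (\ref{eqn:KB}) agree on it up to a nowhere vanishing factor $u(t)u(t')$. Work near a point where $c_B\neq0$. Applying $(\ast)$ to (\ref{eqn:KA}) gives $\ker dx\subset\ker dc_B$. So $x$ is a submersion with the same fibres, and $c_B\mapsto x$ is a local biholomorphism between quadrics.

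Near $x$, the zero set of $K(x,\cdot)$ is the union of a singular cone and a smooth level set of $S$. Our biholomorphism must preserve each of the two. It is thus conformal, and by Liouville's theorem it comes from a linear isometry. This isometry takes a non-degenerate pencil to $\Pc$, a contradiction. The same argument applies to $\widetilde X$. Hence both Lie algebras are $\h_2$ or $\h_5$, and $h(X)=e(\widetilde X)=4$.

{\it Step 3: the example.} Take the structure equation
$$d\gamma=\alpha\wedge\beta+\alpha\wedge\bar\alpha-\beta\wedge\bar\beta.$$
Its constants are rational, so it defines a nilmanifold $X$, with $b_1=4=2h^{0,1}$. The Gram matrix of $d\gamma,d\bar\gamma$ is $\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$, so $\Pc$ is non-degenerate. As in Step 1, $X$ has a four-dimensional family of essential deformations. The operator $\db$ has rank $2$ on invariant $(2,0)$-forms and rank $3$ on invariant $(2,1)$-forms. So $h^{2,1}=4$, and the Kuranishi space is smooth.

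The form $\gamma\wedge\bar\alpha+\beta\wedge\bar\gamma$ and its conjugate are closed. With the four $(1,1)$-forms in $\alpha,\beta,\bar\alpha,\bar\beta$, they give $h(X)\geq6$. A local dual would have $e\geq6$ and $h=4$. But a three-dimensional sGG nilmanifold has either $e\leq5$ or $e=h=9$.
\end{proof}

\section{Local duals of arbitrary Calabi-Yau manifolds}

We now prove Theorem \ref{The:local}. We use the fact that a C-Y manifold with $E_1=E_\infty$ has a smooth Kuranishi space (see [ACRT18, \S3.2]). The quotient sheaf $\Oc/\R$ is the sheaf of real pluriharmonic functions, so every compact complex manifold satisfies
\begin{equation}\label{eqn:h}h(Y)=2h^{0,1}-b_1+\dim\ker\big(H^2(Y,\R)\to H^2(Y,\Oc)\big).\end{equation}

\begin{Lem}\label{Lem:count} Let $Y$ be a C-Y threefold with $h^{1,0}=h^{2,0}=0$ and $h^{0,1}=k$. Suppose that $H^\bullet(Y,\C)\to H^\bullet(Y,\Oc)$ is onto and that $H^{1,1}_{\db}(Y)$ has a basis of $l$ divisor classes. Then $E_1=E_\infty$ and $h(Y)=k+l$.
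\end{Lem}

\begin{proof} No differential leaves the column $p=0$, so by Serre duality none enters the column $p=3$. The only others are $d_1:H^{1,1}\to H^{2,1}$, which kills divisor classes, and its dual. So $E_1=E_\infty$. As $h^{0,2}=h^{0,1}$, we get $b_1=k$ and $b_2=k+l$. The real map in (\ref{eqn:h}) has rank at least $k$ and kills the $l$ divisor classes. Its kernel therefore has dimension $l$.
\end{proof}

\subsection{Threefolds over hyperbolic orbifolds}

By the main theorem of [AKMR23], a closed oriented $3$-manifold with an orientation-preserving finite group action is equivariantly homology cobordant to a hyperbolic manifold with an isometric action. The cobordism can be taken to be a product near the singular set.

Apply this to a branched cover of $\#_k(S^1\times S^2)$ of one of two kinds:
\begin{itemize}
\item a $\Z/2$-cover branched along $l$ circles;
\item a $(\Z/2)^2$-cover branched along $j$ theta graphs (two vertices joined by three edges).
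\end{itemize}
We take the components unknotted and in disjoint balls, and the trivial group if there are none. The quotient is a closed hyperbolic orbifold $\Gamma\backslash\mathbb H^3$ with $b_1(\Gamma)=k$. Its singular set consists of $l$ circles, or of $j$ theta graphs, with all edges of order $2$.

Let $G=PSL_2(\C)$, and let $F\simeq A_4$ be the tetrahedral subgroup, with Klein subgroup $F_0$. Put $W=\Gamma\backslash G$ and $Z=W/F$. The stabilisers in $F$ are trivial, $\Z/2$ or $F_0$, and act by the adjoint representation. So $Z$ has trivial dualising sheaf. Its singularities are curves of ordinary double points and {\it triple points} $\C^3/F_0=\{w^2=xyz\}$.

Akhiezer's theorem ([Akh97], see also [KS20, \S4]) says that, for a cocompact lattice in a complex semisimple group, the inclusion of constants gives $H^q(\Gamma,\C)\simeq H^q(\Gamma\backslash G,\Oc)$. Since $\g^F=0$, we get
\begin{equation}\label{eqn:vanish}H^q(Z,\Oc)=H^q(\Gamma,\C),\qquad H^q(W,T_W)^F=H^q(W,\Omega^1_W)^F=0\quad\mbox{for all }q.\end{equation}

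Fix an involution $f\in F$. Its fixed locus is $\{\Gamma g\mid gfg^{-1}\in\Gamma\}$. This is the disjoint union of the quotients of centralisers $C_\Gamma(\iota)\backslash C_G(\iota)$ over the conjugacy classes of involutions $\iota\in\Gamma$, that is, over the singular circles and edges. Here $C_G(\iota)=\C^*\rtimes\Z/2$.

For a circle, no element of $\Gamma$ reverses the axis of $\iota$. We get two elliptic curves, exchanged by $F_0$, hence one elliptic curve in $Z$.

For an edge, the axis is reversed. We get one elliptic curve, on which $F_0/\langle f\rangle$ acts by $z\mapsto a/z$ with four fixed points. The three branches at a triple point lie over the three distinct edges at a vertex. So over each theta graph, $\operatorname{Sing}Z$ consists of three smooth rational curves through four common triple points.

\begin{Prop}\label{Prop:circles} For all $k,l\geq0$ there is a C-Y threefold with $E_1=E_\infty$ and $(h,e)=(k+l,l)$.
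\end{Prop}

\begin{proof} Use $l$ circles. Blow up the fixed curves in $W$ and divide by $F$. This gives a crepant resolution $Y$ of $Z$. By the blow-up formula [Ste21], $H^{p,q}_{\db}(Y)$ is the sum of $H^{p,q}_{\db}(W)^F$ and of the groups $H^{p-1,q-1}$ of the $l$ elliptic curves. Now apply (\ref{eqn:vanish}) and Lemma \ref{Lem:count}.
\end{proof}

\subsection{Deforming the triple points}

\begin{Prop}\label{Prop:thetas} For all $k\geq0$ and $b\geq3$ there is a C-Y threefold with $E_1=E_\infty$ and $(h,e)=(k,b)$.
\end{Prop}

\begin{proof} Choose $j$ with $3j\leq b\leq7j$, put $\nu=7j-b\leq4j$, and use $j$ theta graphs. Write $T^i=\operatorname{Ext}^i(\Omega^1_Z,\Oc_Z)$, and $\Tc^i$ for the corresponding sheaves. For deformations of compact complex spaces we refer to [Pal76].

{\it Step 1: the Kuranishi space of $Z$.} The local equations show that $\Tc^1$ is a line bundle on the reduced curve $\operatorname{Sing}Z$. Let $C$ be a component. Away from the triple points, the Hessian is a non-degenerate $\Tc^1$-valued quadratic form on the rank $3$ Zariski normal bundle $N$ of $C$. So $(\det N)^2\simeq(\Tc^1)^3$ there. Adjunction gives $\det N\simeq K_C\otimes\Tc^1$, whence $\Tc^1\simeq K_C^2$.

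Along the $x$-axis of $w^2=xyz$, the Hessian determinant is a constant multiple of $x^2$. So a generator of $\Tc^1$ at a triple point corresponds to a unit times $dx^2/x^2$, and $\deg\Tc^1_{|C}=-4+8=4$. Evaluation at the triple points gives the exact sequence
$$0\to\bigoplus_C\Oc_C\to\Tc^1\to\C^{4j}\to0.$$
Hence $h^0(\Tc^1)=7j$ and $h^1(\Tc^1)=0$. Since $F$ acts freely in codimension one, $\Tc^0$ is the sheaf of $F$-invariant vector fields. It has no cohomology by (\ref{eqn:vanish}). Therefore $T^1=H^0(\Tc^1)$ and $T^i=0$ for $i\neq1$. The Kuranishi family $(Z_s)$ has a smooth base of dimension $7j$, which we view as a ball in $T^1$.

By semicontinuity and constancy of the Euler characteristic, the spaces $T^i(Z_s)$ have constant dimensions. The classes in $H^q(\Gamma,\C)$ extend topologically to the family and map onto $H^q(Z,\Oc)$. By cohomology and base change, they map isomorphically onto $H^q(Z_s,\Oc)$ for small $s$. In particular $h^3(\Oc_{Z_s})=1$. By duality, the generator of the dualising sheaf extends to the nearby fibres.

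{\it Step 2: a fibre with $\nu$ nodes.} By the exact sequence, there is $\epsilon\in H^0(\Tc^1)$ vanishing only at the triple points $p_1,\dots,p_{4j}$, and simply on each branch. There are also sections $\sigma_i$ with $\sigma_i(p_{i'})=\delta_{ii'}$ in local trivialisations. Put $s=\delta^2\epsilon+\delta^3\sum c_i\sigma_i$, with the $c_i$ bounded and $\delta\neq0$ small.

Outside fixed neighbourhoods of the $p_i$, the fibre $Z_s$ is smooth, because $\epsilon$ does not vanish there. Near $p_i$ it is $w^2=g_i(x,y,z)$, where, with $r=|(x,y,z)|$,
$$g_i=xyz+\delta^2\big(u_1x+u_2y+u_3z+O(r^2)\big)+\delta^3\big(c_i+O(r)\big)+O(\delta^4),\qquad u_1u_2u_3\neq0.$$
At a critical point of $g_i$, each of $|yz|,|zx|,|xy|$ is comparable to $|\delta|^2$, so $r=O(\delta)$. Rescale the variables by $\delta$ and divide by $\delta^3$. We get
$$xyz+u_1x+u_2y+u_3z+c_i+O(\delta).$$
This function has exactly two critical points. They are non-degenerate, with values
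$$v_i^\pm=c_i\pm2\sqrt{-u_1u_2u_3}+O(\delta).$$
For small $\delta$, the $v_i^+$ are local coordinates on the space of the $c_i$ near a point where they all vanish, and there $v_i^-\neq0$. Choose a nearby point where exactly $\nu$ of them vanish. Then the singularities of $Z_s$ are $\nu$ nodes, and $T^1(Z_s)\to H^0(\Tc^1_{Z_s})=\C^\nu$ is onto.

{\it Step 3: the small resolution.} By the local-to-global spectral sequence, $H^q(\Tc^0_{Z_s})$ has dimension $7j-\nu=b$ for $q=1$ and vanishes otherwise. Let $Y$ be a small resolution of $Z_s$. It is a C-Y threefold with $H^q(Y,T_Y)=H^q(\Tc^0_{Z_s})$ (see [Fri86]) and $H^q(Y,\Oc)=H^q(Z_s,\Oc)$. So $h^{2,1}=b$, and by Serre duality $h^{1,0}=h^{2,0}=h^{1,1}=0$. Lemma \ref{Lem:count} applies with $l=0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{The:local}}

For $n=3$, Propositions \ref{Prop:circles} and \ref{Prop:thetas} give all pairs $(a,b)$ except $(0,1)$, $(0,2)$ and $(1,2)$.

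{\it The pairs $(0,1)$ and $(0,2)$.} For every $m\geq2$, Lu and Tian [LT96] obtained C-Y structures on $\#_m(S^3\times S^3)$ by conifold transitions. The general such structure satisfies the $\partial\db$-lemma [Fri19], so $(h,e)=(0,m-1)$.

{\it The pair $(1,2)$.} Let $\zeta=e^{2\pi i/5}$ and consider Schoen's quintic [Sch86] in the form
$$\sum_{i\in\Z/5}x_i^5=5\zeta\prod_ix_i.$$
Its singularities are the $125$ nodes $(\zeta^{a_i})$ with $\sum a_i=-1$. The group $A\simeq(\Z/5)^2$ generated by $x_i\mapsto x_{i+1}$ and $x_i\mapsto\zeta^ix_i$ preserves the quintic and its volume form. The points of $\mathbb P^4$ with non-trivial stabiliser are the coordinate points and the points $(\zeta^{q(i)})$ with $q$ a polynomial of degree at most $2$. None lies on the quintic, since $\sum q(i)=0$ in $\Z/5$.

The invariant quintic forms have the basis
$$\sum x_i^5,\quad\prod x_i,\quad\sum x_i^3x_{i-d}x_{i+d},\quad\sum x_ix_{i-d}^2x_{i+d}^2\qquad(d=1,2).$$
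The $21$ monomials in the last five forms have distinct exponent vectors in $(\Z/5)^5/\langle(1,\dots,1)\rangle$. By independence of characters, these five forms are linearly independent on the five orbits of nodes. So the orbits can be smoothed independently. Keep three of them, divide by $A$, and let $Y$ be a small resolution.

The manifold $Y$ is Moishezon, hence satisfies the $\partial\db$-lemma, and $h^{0,1}=0$. For a nodal quintic, $T^1$ is the degree $5$ part of the Jacobian ring. Its $A$-invariant part has dimension $6-1=5$, since only scalar matrices are $A$-invariant. As in Step 3 above, $h^{2,1}(Y)=5-3=2$. The Euler number is $-200/25+2\cdot3=-2$, so $h(Y)=h^{1,1}(Y)=1$.

{\it Higher dimensions.} Let $G$ be the adjoint simple group of dimension $3$, $8$ or $10$. Let $\Gamma$ be a torsion-free cocompact lattice with $b_1(\Gamma)=0$. One was constructed above in dimension $3$, and in higher rank they exist by the theorems of Borel and Kazhdan. Choose a finite subgroup $F$ with $\g^F=0$, for instance an extension of the Weyl group by a large torsion subgroup of a maximal torus. Then $N=\Gamma\backslash G/F$ is a C-Y manifold.

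By Akhiezer's theorem, $H^\bullet(N,T_N)=0$ and $H^1(N,\Oc)=0$. By [KS20, Theorem 11], $E_2^{p,q}(N)=E_\infty^{p,q}(N)=H^p(\g)\otimes H^q(\Gamma,\C)$. Hence $b_1(N)=0$ and $H^2(N,\C)\simeq H^2(N,\Oc)$. By the K\"unneth formula and (\ref{eqn:h}), passing from $Y$ to $Y\times N$ does not change $H^1(T)$, $e$ or $h$. It also preserves the smoothness of the Kuranishi space and the degeneration at $E_2$. Finally, $6$, $9$ and every $n\geq11$ are obtained from $3$ by adding copies of $3$, $8$ and $10$. \hfill$\Box$

\vspace{3ex}

\noindent{\bf References.}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{0.7ex}

[Akh97] D. Akhiezer --- {\it Group Actions on the Dolbeault Cohomology of Homogeneous Manifolds} --- Math. Z. {\bf 226} (1997).

[Ang13] D. Angella --- {\it The Cohomologies of the Iwasawa Manifold and of Its Small Deformations} --- J. Geom. Anal. {\bf 23} (2013).

[ACRT18] B. Anthes, A. Cattaneo, S. Rollenske, A. Tomassini --- {\it $\partial\db$-Complex Symplectic and Calabi-Yau Manifolds: Albanese Map, Deformations and Period Maps} --- Ann. Global Anal. Geom. {\bf 54} (2018).

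[AKMR23] D. Auckly, H. J. Kim, P. Melvin, D. Ruberman --- {\it Equivariant Hyperbolization of $3$-Manifolds via Homology Cobordisms} --- Topology Appl. (2023), arXiv:1804.03777.

[COUV16] M. Ceballos, A. Otal, L. Ugarte, R. Villacampa --- {\it Invariant Complex Structures on $6$-Nilmanifolds: Classification, Fr\"olicher Spectral Sequence and Special Hermitian Metrics} --- J. Geom. Anal. {\bf 26} (2016).

[FP10] J. Fine, D. Panov --- {\it Hyperbolic Geometry and Non-K\"ahler Manifolds with Trivial Canonical Bundle} --- Geom. Topol. {\bf 14} (2010).

[Fri86] R. Friedman --- {\it Simultaneous Resolution of Threefold Double Points} --- Math. Ann. {\bf 274} (1986).

[Fri19] R. Friedman --- {\it The $\partial\db$-Lemma for General Clemens Manifolds} --- Pure Appl. Math. Q. {\bf 15} (2019).

[GLO01] V. Golyshev, V. Lunts, D. Orlov --- {\it Mirror Symmetry for Abelian Varieties} --- J. Algebraic Geom. {\bf 10} (2001).

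[HS23] K. Hashimoto, T. Sano --- {\it Examples of Non-K\"ahler Calabi-Yau $3$-folds with Arbitrarily Large $b_2$} --- Geom. Topol. {\bf 27} (2023).

[KS20] H. Kasuya, J. Stelzig --- {\it Fr\"olicher Spectral Sequence and Hodge Structures on the Cohomology of Complex Parallelisable Manifolds} --- arXiv:2011.07905.

[LTY15] S.-C. Lau, L.-S. Tseng, S.-T. Yau --- {\it Non-K\"ahler SYZ Mirror Symmetry} --- Commun. Math. Phys. {\bf 340} (2015).

[LT96] P. Lu, G. Tian --- {\it The Complex Structures on Connected Sums of $S^3\times S^3$} --- in ``Manifolds and Geometry (Pisa, 1993)'', Cambridge Univ. Press (1996).

[Nom54] K. Nomizu --- {\it On the Cohomology of Compact Homogeneous Spaces of Nilpotent Lie Groups} --- Ann. of Math. {\bf 59} (1954).

[Pal76] V. P. Palamodov --- {\it Deformations of Complex Spaces} --- Russian Math. Surveys {\bf 31} (1976).

[PRW24] M. Paulsen, S. Rollenske, K. Wehler --- {\it Verbal Ideals and Unobstructed Complex Parallelisable Nilmanifolds} --- arXiv:2411.17560.

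[Pop18] D. Popovici --- {\it The Albanese Map of sGG Manifolds and Self-Duality of the Iwasawa Manifold} --- arXiv:1706.09747.

[Pop20] D. Popovici --- {\it Non-K\"ahler Mirror Symmetry of the Iwasawa Manifold} --- Int. Math. Res. Not. (2020), arXiv:1706.06449.

[PSU22] D. Popovici, J. Stelzig, L. Ugarte --- {\it Deformations of Higher-Page Analogues of $\partial\db$-Manifolds} --- Math. Z. {\bf 300} (2022).

[PU18] D. Popovici, L. Ugarte --- {\it Compact Complex Manifolds with Small Gauduchon Cone} --- Proc. London Math. Soc. {\bf 116} (2018).

[Rol09] S. Rollenske --- {\it Lie-Algebra Dolbeault Cohomology and Small Deformations of Nilmanifolds} --- J. London Math. Soc. {\bf 79} (2009).

[Rol11] S. Rollenske --- {\it The Kuranishi Space of Complex Parallelisable Nilmanifolds} --- J. Eur. Math. Soc. {\bf 13} (2011).

[Sak76] Y. Sakane --- {\it On Compact Complex Parallelisable Solvmanifolds} --- Osaka J. Math. {\bf 13} (1976).

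[Sch86] C. Schoen --- {\it On the Geometry of a Special Determinantal Hypersurface Associated to the Mumford-Horrocks Vector Bundle} --- J. Reine Angew. Math. {\bf 364} (1986).

[Ste21] J. Stelzig --- {\it The Double Complex of a Blow-up} --- Int. Math. Res. Not. (2021).

[VW95] C. Vafa, E. Witten --- {\it On Orbifolds with Discrete Torsion} --- J. Geom. Phys. {\bf 15} (1995).

}

\end{document}
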